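# The Newlander–Nirenberg Theorem for Bounded Beltrami Matrices in Two Complex Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct holomorphic coordinates for complex structures on a ball in $\mathbb C^2$, with estimates that require neither a modulus of continuity nor smallness. The Beltrami matrix may have any supremum norm less than one. If there is a holomorphic volume form that degenerates at most polynomially, a condition which is also necessary, then there is a chart of definite size that is bi-Hölder with a definite constant. Passing to limits, we obtain homeomorphic solutions of Beltrami systems with measurable coefficients, a factorization of all other solutions through them, and a global uniformization by $\mathbb C^2$.

**Contents:** 1. Introduction, 2. Estimates depending only on the dilatation, 3. Holomorphic discs through two points, 4. Plurisubharmonic functions and Stein neighborhoods, 5. The $\bar\partial$-equation and defining functions of curves, 6. Construction of the coordinates, 7. Measurable structures, A. A closed volume form without coordinates.

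## 1. Introduction

The Beltrami system on a domain in $\mathbb C^n$ is
$$\frac{\partial f}{\partial \bar z}=A\,\frac{\partial f}{\partial z},\tag{1.1}$$
where $A=(a_{j\ell})$ is an $n\times n$ matrix function whose operator norm satisfies
$$\|A(z)\|\le k<1.\tag{1.2}$$
Its solutions are the holomorphic functions of the almost complex structure $J$ whose $(1,0)$-forms are spanned by
$$\theta_\ell=dz_\ell+\sum_j a_{j\ell}\,d\bar z_j.\tag{1.3}$$
We call $k$ the dilatation. Condition (1.2) says that the standard symplectic form tames $J$ uniformly.

When $n=1$, the theorem of Morrey [Mo] and Ahlfors–Bers [AB] gives a homeomorphic solution for every measurable $A$ satisfying (1.2). It rests on an a priori estimate: smooth coefficients have charts whose size and Hölder bounds depend only on $k$.

When $n\ge2$ the system is overdetermined, and the Newlander–Nirenberg theorem [NN] solves it for smooth integrable $A$. The regularity was lowered to $C^{1+r}$ in [NW] and [M], and to $C^r$ with $r>1/2$ by Hill and Taylor [HT1]. The same authors treated parameters and the complex Frobenius theorem in [HT2]. Sharper Hölder estimates are due to Gong [Go], Street [St] and Yao [Y]. All of these arguments use a modulus of continuity of $A$ to make it small on a small ball, and then perturb the standard structure. The $L^\infty$ endpoint is mentioned in the last remark of [HT2], but only in complex dimension one.

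This paper treats that endpoint for $n=2$, over the whole range $k<1$. Dilation does not improve (1.2), so no perturbation argument is available.

A *volume form* for a smooth $A$ is a smooth, nowhere vanishing form
$$\Omega=\rho\,\theta_1\wedge\theta_2,\qquad d\Omega=0.\tag{1.4}$$
Such forms exist locally exactly when $J$ is integrable. Let $\mathcal V(k,\Lambda)$ be the set of smooth pairs $(A,\Omega)$ on the unit ball $B_1$ that satisfy (1.2), (1.4) and
$$\int_{B_1}|\Omega|^2\le\Lambda,\qquad \int_{B_s(x)}|\Omega|^2\ge \Lambda^{-1}s^{\Lambda}\quad\text{whenever }B_s(x)\subset B_1.\tag{1.5}$$
After enlarging $\Lambda$, this includes all pairs with
$$\Lambda^{-1}\le|\Omega|\le\Lambda.\tag{1.6}$$

Our main result is Theorem 6.5. It states that every pair in $\mathcal V(k,\Lambda)$ has holomorphic coordinates $F=(F_1,F_2)$ on $B_r$ with
$$\Omega=dF_1\wedge dF_2,\tag{1.7}$$
$$C^{-1}|x-y|^{1/\alpha}\le|F(x)-F(y)|\le C|x-y|^\alpha.\tag{1.8}$$
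Here $r$ and $C$ depend only on $k$ and $\Lambda$, and $\alpha>0$ depends only on $k$.

Conversely, suppose a chart satisfies (1.8), and define $\Omega$ by (1.7). Then $\int_E\Omega\wedge\bar\Omega=4\operatorname{vol}F(E)$, so (1.5) holds after a dilation. Thus the theorem characterizes the families of structures of bounded dilatation that have uniform charts.

Since no derivative of $A$ enters, the result passes to measurable limits. Theorem 7.1 shows that every almost everywhere limit of matrices from $\mathcal V(k,\Lambda)$ defines a complex manifold, whose holomorphic functions are exactly the $W^{1,2}_{\rm loc}$ solutions of (1.1). Theorem 7.2 shows that if (1.2) and (1.6) hold on all of $\mathbb C^2$, this manifold is biholomorphic to $\mathbb C^2$.

The results fall short of a complete analogue of the one-variable theorem in two respects. First, we do not know whether every smooth integrable $A$ satisfying (1.2) has a volume form obeying (1.5) on a ball of definite size, as it does when $n=1$. Second, integrability of a measurable $A$ is expressed through approximation, and we have no intrinsic test for it. The obvious test fails: Appendix A gives, for each $k>1/3$, a structure with a closed volume form satisfying (1.6) and with no chart.

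The proof has three stages, and several of its ideas have precedents.

The first stage, in §§2–4, produces a Stein neighborhood of definite size. After linear preliminaries in §2, we join nearby points by holomorphic discs in §3, adapting the fixed point method of Sukhov and Tumanov [ST]. In §4 we obtain plurisubharmonic functions by the duality of Harvey and Lawson [HL], from a quadratic identity of the type used on compact surfaces by Buchdahl [Bu] and Lamari [La]. A related identity appears in [O]. What is needed here is a local version with constants independent of $J$, and it uses the analysis of measurable conformal structures due to Donaldson and Sullivan [DS].

The second stage, in §5, gives uniformly bounded defining functions for holomorphic curves. As in Mok–Siu–Yau [MSY], we first solve the trace of the Poincaré–Lelong equation.

The third stage, in §6, is a compactness argument. Two defining functions exhibit any limit as a finite cover of a ball. Mumford's theorem [Mu] shows that the cover is smooth, and $L^2$ estimates carry its coordinates back to the approximating structures. This follows a pattern from the study of Gromov–Hausdorff limits of Kähler manifolds [DSu], [Li], although no curvature bound is available here. The measurable and global theorems are deduced in §7.

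We write $B_r(x)$ and $B_r=B_r(0)$ for Euclidean balls carrying the structure $J$, $\mathbb B_r$ for balls in the standard $\mathbb C^2$, and $\mathbb D_r$ for discs in $\mathbb C$, with $\mathbb D=\mathbb D_1$. The standard symplectic form is $\omega$. Types of forms, plurisubharmonicity (psh), and the operators $\partial$, $\bar\partial$, $d^c=i(\bar\partial-\partial)$ refer to $J$. Constants depend only on $k$, on the radii involved, and, when $\Omega$ is used, on $\Lambda$.

## 2. Estimates depending only on the dilatation

In §§2–5, $A$ is smooth and integrable on $B_1\subset\mathbb C^2$ and satisfies (1.2).

A map $v:\mathbb D\to B_1$ is holomorphic when
$$v_{\bar\zeta}+A^t(v)\,\overline{v_\zeta}=0.\tag{2.1}$$
The density of $v^*\omega$ is then $|v_\zeta|^2-|v_{\bar\zeta}|^2\ge c|\nabla v|^2$. Since $\omega$ is exact, $B_1$ contains no compact holomorphic curve.

For any $W^{1,2}$ map with $|v_{\bar\zeta}|\le k|v_\zeta|$, integrating $\chi^2v^*\omega$ by parts gives a Caccioppoli inequality. Gehring's lemma [Gi] and Sobolev embedding then give
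$$\|v\|_{C^\alpha(\mathbb D_t)}+\|\nabla v\|_{L^2(\mathbb D_t)}\le C_t\|v\|_{L^2(\mathbb D)},\qquad t<1.\tag{2.2}$$

Let $\eta$ be the $(1,1)$-part of $\omega$. It is the fundamental form of a Hermitian metric $g$ uniformly equivalent to the Euclidean metric. We extend $g$ by the Euclidean metric outside $B_1$. On $B_1$, the self-dual forms are spanned by $\eta$ and the forms of types $(2,0)$ and $(0,2)$. In particular $\omega$ is self-dual. The anti-self-dual forms are the $(1,1)$-forms $\gamma$ with $\gamma\wedge\omega=0$.

Define $L$ and its transpose by
$$Lu\,dV=dd^cu\wedge\omega=d(d^cu\wedge\omega),\qquad L^tu\,dV=dd^c(u\eta).\tag{2.3}$$
We have $du\wedge d^cu\wedge\omega\ge c|\nabla u|^2dV$. Hence $L$ and $L^t$ are uniformly elliptic operators in divergence form, with bounded real coefficients. Holomorphic functions solve $Lu=0$, and psh functions are subsolutions.

We use the De Giorgi–Nash–Moser theory for both operators [GT, Ch. 8], [Gi], [GW]. Subsolutions obey local upper bounds, and nonnegative supersolutions obey the weak Harnack inequality. Solutions obey interior estimates in $C^\alpha$ and in $W^{1,p}$, for some $\alpha>0$ and $p>2$ depending on $k$. In particular, a solution on $B_1$ satisfies
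$$\int_{B_t(y)}|\nabla u|^2\le Ct^{2+2\alpha}\|u\|^2_{L^2(B_1)},\qquad |y|\le\tfrac12,\quad t\le\tfrac14.\tag{2.4}$$
The Green function $\mathcal G$ of a ball $B$ has $\nabla_x\mathcal G(\cdot,y)$ bounded in $L^1$, and
$$0\le\mathcal G(x,y)\le C|x-y|^{-2},\qquad \mathcal G(x,y)\ge c|x-y|^{-2}\ \text{ for }x,y\in\tfrac12B.\tag{2.5}$$
If $\phi\le0$ is psh on $B_{4t}$ and bounded in $L^1$, the Riesz decomposition and Harnack's inequality give a positive measure $\mu$ of bounded mass with
$$|\phi(x)|\le C+C\int|x-y|^{-2}d\mu(y),\qquad x\in B_t.\tag{2.6}$$

The lower bound in (1.5) is used mainly through the next lemma.

**Lemma 2.1.** *Let $(A,\Omega)\in\mathcal V(k,\Lambda)$, and let $Lw=0$ on $B_s(x_0)\subset B_1$. Then*
$$\sup_{B_{s/2}(x_0)}|w|\le C_s\|w\,\Omega\|_{L^2(B_s(x_0))}.$$

*Proof.* Let $d(x)$ be the distance to the boundary of $B_{3s/4}(x_0)$, and let $x$ maximize $d^{\Lambda/2}|w|$ on that ball. On $B_{d(x)/2}(x)$ we have $|w|\le2^{\Lambda/2}|w(x)|$. The Hölder estimate then gives $|w|\ge|w(x)|/2$ on $B_{cd(x)}(x)$. By (1.5), $d(x)^\Lambda|w(x)|^2\le C\|w\Omega\|_{L^2}^2$. ∎

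We turn to 2-forms. On a ball, a closed form in $L^{4/3}$ has a primitive in $L^2$, and a closed form in $L^2$ has a primitive in $L^4$, with bounds [IL]. The primitive can be taken coclosed, so it is smooth when the form is. Also, by the Fourier transform, closed $L^2$ 2-forms on $\mathbb R^4$ satisfy
$$\int\Theta\wedge\Theta'=0.\tag{2.7}$$

**Lemma 2.2.**

(a) *For each $L^2$ 2-form $S_0$ on $\mathbb R^4$ there is a self-dual $S$ such that $S_0-S$ is closed and $\|S\|_{L^2}\le C\|S_0\|_{L^2}$. It is smooth on $B_1$ if $dS_0$ is.*

(b) *There is $q>2$ such that a smooth closed self-dual form on $B_1$ is bounded in $L^q_{\rm loc}$ in terms of its $L^2$ norm.*

(c) *Let $\gamma$ be smooth, closed and anti-self-dual on $B_s$. Suppose $\gamma=\gamma_0+db$, where the coefficients of $\gamma_0$ and $b$ are measures of mass at most $M$. Then $\|\gamma\|_{L^2(B_{s/2})}\le C_sM$.*

*Proof.* (a) By (2.7), a closed $L^2$ form satisfies $\|\Theta^+\|=\|\Theta^-\|$. So $\Theta\mapsto\Theta^-$ is bounded below and has closed range. An anti-self-dual form orthogonal to this range is closed, and therefore vanishes by (2.7). Thus we can choose $\Theta$ with $\Theta^-=S_0^-$ and put $S=S_0-\Theta$. Smoothness follows from the ellipticity of $d$ on self-dual forms.

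(b) Write the form as $\gamma=db$ on a ball. Integrating $\chi^2\gamma\wedge\bar\gamma$ by parts gives $\|\chi\gamma\|_{L^2}\le C\|\,|d\chi|\,b\|_{L^2}$. Together with $\|b\|_{L^2}\le C\|\gamma\|_{L^{4/3}}$, this is a reverse Hölder inequality, and Gehring's lemma applies.

(c) Put $E(t)=\|\gamma\|_{L^2(B_t)}$, and let $\gamma_\delta$ be the Euclidean mollification of $\gamma$. Then $|\gamma_\delta|\le C\delta^{-5}M$. Cartan's formula for translations gives $\gamma-\gamma_\delta=db_\delta$ with $\|b_\delta\|_{L^2(B_t)}\le C\delta E(t+\delta)$.

For $t<t'<s$, take $\delta=\epsilon(t'-t)$ and a cutoff $\chi$ equal to $1$ on $B_t$ and supported in $B_{(t+t')/2}$. Substituting $\bar\gamma=\bar\gamma_\delta+d\bar b_\delta$ in $\int\chi\,\gamma\wedge\bar\gamma$ and integrating by parts gives
$$E(t)^2\le C\delta^{-5}M\,E(t')+C\epsilon E(t')^2.$$
For small fixed $\epsilon$ this yields $E(t)\le\frac12E(t')+C(t'-t)^{-5}M$. The standard iteration lemma [Gi] completes the proof. ∎

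## 3. Holomorphic discs through two points

**Proposition 3.1.** *There are $\tau\in(0,1)$ and $C_0$, depending only on $k$, with the following property. If $x\ne y$ and $B_{C_0|x-y|}(x)\subset B_1$, there is a holomorphic map*
$$v:\mathbb D\to B_{C_0|x-y|}(x),\qquad v(0)=x,\quad v(\tau)=y.$$

*Proof.* Let $\Sigma=\{\zeta=s+it:0<t<1\}$. Let $E$ be the space of $u\in W^{1,2}(\Sigma,\mathbb C^2)$ with values in $\mathbb R^2$ on $t=0$ and in $i\mathbb R^2$ on $t=1$. Expand
$$u=\sum_{n\in\mathbb Z}c_n(s)e^{i\lambda_nt},\qquad \lambda_n=\pi(n+\tfrac12),\quad c_n(s)\in\mathbb R^2.$$
The coefficients of $2u_{\bar\zeta}$ and $2u_\zeta$ are $c_n'-\lambda_nc_n$ and $c_n'+\lambda_nc_n$. Hence $\partial/\partial\bar\zeta:E\to L^2$ is an isomorphism, and $\|u_\zeta\|_{L^2}=\|u_{\bar\zeta}\|_{L^2}$.

It follows that, for a measurable matrix function $M$ with $\|M\|\le k$, the real linear operator
$$P_Mu=u_{\bar\zeta}+M\overline{u_\zeta}$$
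is an isomorphism from $E$ to $L^2$, with inverse bounded in terms of $k$. Apply this bound to $e^{\delta\min(|s|,N)}u$ and let $N\to\infty$. For small $\delta=\delta(k)$ we get
$$\|e^{\delta|s|}u\|_{W^{1,2}}\le C\|e^{\delta|s|}P_Mu\|_{L^2}.\tag{3.1}$$

Fix a smooth $\chi(s)$ equal to $0$ for $s\le-1$ and to $1$ for $s\ge1$. For $p\in\mathbb C^2$, let $v_p=\chi p+u$ be the solution of $P_Mv_p=0$ with $u\in E$. For $|s|>1$ we have $P_Mu=0$. By (3.1) and (2.2), there is $T=T(k)$ such that $|u(\zeta_\pm)|\le|p|/4$ at the points $\zeta_\pm=\pm T+i/2$.

The real linear map $p\mapsto v_p(\zeta_+)-v_p(\zeta_-)$ therefore differs from the identity by at most $1/2$. Choose the unique $p$ that it sends to $y-x$, and put
$$w_M=x+v_p-v_p(\zeta_-).$$
Then $w_M(\zeta_-)=x$ and $w_M(\zeta_+)=y$. On the rectangle $Q=\{|s|\le T+1,\ \frac14\le t\le\frac34\}$, (2.2) gives
$$\|w_M-x\|_{C^\alpha(Q)}\le C_1|x-y|.$$

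Put $C_0=2C_1$. Given a continuous map $w$ from $Q$ to the closed ball of radius $C_1|x-y|$ about $x$, let $M=A^t\circ w$ on $Q$ and $M=0$ elsewhere. The map $w\mapsto w_M|_Q$ is continuous and compact, so it has a fixed point by Schauder's theorem. The fixed point solves (2.1) in the interior of $Q$, where it is smooth by elliptic regularity. Composing with a conformal map from $\mathbb D$ onto that interior gives $v$. ∎

## 4. Plurisubharmonic functions and Stein neighborhoods

No volume form is used in this section. We start with an estimate for positive forms, which we then dualize.

**Lemma 4.1.** *There is $r_0\in(0,1/8)$ with the following property. Let $T\ge0$ be a smooth $(1,1)$-form with compact support in $B_{r_0}$. Write $dd^cT=\rho_T\,dV$, and assume $\rho_T\ge-1$. Then*
$$\int T\wedge\eta\le C,\qquad \int_{B_\epsilon}(\rho_T+1)\le C\Big(\log\frac1\epsilon\Big)^{-1/2},\quad 0<\epsilon<r_0.\tag{4.1}$$

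*Proof.* By Lemma 2.2(a), there is a real self-dual $S$ with $T-S$ closed. On $B_1$ write $S=u\eta+h+\bar h$, with $h$ of type $(2,0)$. The $(1,2)$-part of $d(T-S)=0$ is $\bar\partial(T-u\eta)=\partial\bar h$. Applying $\partial$ gives
$$L^tu=\rho_T.$$
Let $U$ solve $L^tU=1$ on $B_1$ with zero boundary values. Then $|U|\le C$, and $u+U$ is a subsolution. Hence
$$\sup_{B_{1/2}}u\le C(1+\|S\|_{L^2}).\tag{4.2}$$

By (2.7), $\int(T-S)\wedge(T-S)=0$. Since $T\wedge T\ge0$, it follows that
$$\|S\|_{L^2}^2\le2\int T\wedge S=2\int u\,T\wedge\eta.\tag{4.3}$$
Let $\lambda$ be the radial primitive of $\omega$. Put $\omega'=d(\chi\lambda)$, where $\chi$ is a standard cutoff equal to $1$ on $B_{r_0}$ and supported in $B_{2r_0}$. Then $|\omega'|\le C$, and (2.7) gives
$$\int T\wedge\eta=\int T\wedge\omega'=\int S\wedge\omega'\le Cr_0^2\|S\|_{L^2}.\tag{4.4}$$
The constants in (4.2)–(4.4) do not depend on $r_0$. Together they give $\|S\|_{L^2}\le Cr_0^2(1+\|S\|_{L^2})$. Fixing $r_0$ small, we obtain $\|S\|_{L^2}\le C$, and (4.4) gives the first bound in (4.1).

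For a suitable constant $C$, the function $C-u-U$ is a nonnegative supersolution on $B_{1/2}$. So it dominates the Green potential of $\rho_T+1$. By (2.5),
$$C-u(x)-U(x)\ge c|x|^{-2}\int_{B_\epsilon}(\rho_T+1),\qquad \epsilon<|x|<\tfrac14.$$
The left side is bounded in $L^2$, while the integral of $|x|^{-4}$ over this shell is comparable to $\log(1/\epsilon)$. This gives the second bound. ∎

**Proposition 4.2.** *There is a psh function $\phi\le0$ on $B_{r_0}$ such that*
$$dd^c\phi\ge\eta,\qquad \|\phi\|_{L^1}\le C,\qquad \sup_{B_\epsilon}\phi\to-\infty\ \text{ as }\epsilon\to0,\tag{4.5}$$
*where the convergence is uniform in $A$.*

*Proof.* Fix $\epsilon$, and put $t=(\log(1/\epsilon))^{1/2}$. For $\psi\in C(\overline{B_{r_0}})$, let
$$p(\psi)=\sup\Big\{\int T\wedge\eta+t\int_{B_\epsilon}\sigma\Big\}.$$
The supremum is over representations $\psi=\sigma-\rho_T$, where $\sigma\ge0$ is continuous and $T\ge0$ is smooth with compact support in $B_{r_0}$. It is $-\infty$ if there is no such representation.

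The functional $p$ is superadditive and positively homogeneous. If $|\psi|\le1$, then $\rho_T\ge-1$ and $\sigma\le\rho_T+1$. So Lemma 4.1 gives $p(\psi)\le C\|\psi\|_\infty$, with $C$ independent of $\epsilon$. By the Hahn–Banach sandwich theorem, there is a measure $m$ of total variation at most $C$ with $m(\psi)\ge p(\psi)$ for all $\psi$.

Taking $T=0$ shows that $m\ge t\,1_{B_\epsilon}dV$. Taking $\sigma=0$ shows that $dd^c(-m)\ge\eta$. Thus $-m$ is represented on $B_{r_0}$ by a psh function $\phi_\epsilon\le0$, which is at most $-t$ on $B_\epsilon$.

Now choose $\epsilon_n$ with $(\log(1/\epsilon_n))^{1/2}\ge4^n$, and put $\phi=\sum_{n\ge1}2^{-n}\phi_{\epsilon_n}$. ∎

The sublevel sets of $\phi$ need not be relatively compact, because $\phi$ may have poles along curves. We will cut them with discs. Put $r_1=r_0/4$.

**Lemma 4.3.** *There is $t_0$ such that, for each $x$ with $|x|\le r_1$, there are a nonconstant holomorphic disc $v_x:\mathbb D\to B_{r_1/2}(x)$ and a radius $\varrho_x\in(\frac14,\frac12)$ with*
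$$v_x(0)=x,\qquad \phi\circ v_x>-t_0\ \text{ on }\ \partial\mathbb D_{\varrho_x}.$$

*Proof.* By the $L^1$ bound, there is $y\neq x$ with $|y-x|<r_1/(2C_0)$ and $\phi(y)\ge-C$. Let $v_x$ be the disc of Proposition 3.1.

The function $\psi=\phi\circ v_x$ is subharmonic and nonpositive, and $\psi(\tau)\ge-C$. It is therefore bounded in $L^1_{\rm loc}(\mathbb D)$, and its Riesz measure $\nu$ has bounded mass on $\mathbb D_{3/4}$. The Riesz decomposition gives
$$\psi(\zeta)\ge-C+\int_{\mathbb D_{3/4}}\log\big|\,|\zeta|-|\zeta'|\,\big|\,d\nu(\zeta'),\qquad |\zeta|\le\tfrac12.$$
The right side depends only on $|\zeta|$, and its integral over $|\zeta|\in(\frac14,\frac12)$ is bounded below. So it exceeds a fixed $-t_0$ at some radius. ∎

By (4.5), we can fix $r_2<r_1/2$, depending only on $k$, such that
$$B_{r_2}\subset W:=\{\phi<-t_0\}.\tag{4.6}$$

**Proposition 4.4.** *There is a Stein open set $D$ with $B_{r_2}\subset D\subset B_{r_1}$.*

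*Proof.* For $x\in W$ with $|x|=r_1$, put $Z_x=v_x(\overline{\mathbb D}_{\varrho_x})\cap W$. The image of the boundary circle misses $W$. So $Z_x$ is a closed analytic curve in $W$. It contains $x$ and misses $B_{r_2}$.

Let $D$ be the component containing $B_{r_2}$ of the interior of $W\setminus\bigcup_xZ_x$. It misses the sphere $|x|=r_1$, so $D\subset B_{r_1}$. If $N$ is a coordinate ball, each set $(N\cap W)\setminus Z_x$ is pseudoconvex, as is $N\cap W$. The interior of their intersection is therefore pseudoconvex. Hence $D$ is locally pseudoconvex.

By a theorem of Elencwajg [El], a relatively compact, locally pseudoconvex open set is Stein if the ambient manifold has a continuous strictly psh function. It remains to find such a function near $\overline{B_{r_1}}$. No uniform bound on it is needed.

Demailly's regularization theorem [De2, §3] gives a function $\phi'$ on $B_{2r_1}$ such that $dd^c\phi'\ge\eta/2$, the function $e^{\phi'}$ is continuous, and $Z=\{\phi'=-\infty\}$ is a proper analytic subset. (The theorem is stated for compact manifolds. Its proof patches finitely many local approximations, and applies unchanged on a relatively compact open set.)

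The set $Z$ has dimension at most one and contains no compact curve. It is therefore Stein, and has a Stein neighborhood by Siu's theorem [Si]. Let $\psi$ be smooth and strictly psh on that neighborhood. Let $\chi$ be a cutoff with compact support there, equal to $1$ near $Z\cap\overline{B_{3r_1/2}}$. Since $dd^ce^{\phi'}\ge e^{\phi'}\eta/2$, the function $e^{\phi'}+\epsilon\chi\psi$ is strictly psh on $B_{3r_1/2}$ for small $\epsilon>0$. ∎

## 5. The $\bar\partial$-equation and defining functions of curves

We use the $L^2$ theorem of Hörmander and Demailly [De1] in the following form. It concerns forms of type $(2,1)$, so no curvature of $g$ appears.

**Lemma 5.1.** *Let $D\subset B_1$ be Stein, and let $\psi$ be psh on $D$ with $0\le\psi\le4$. Let $\beta=\xi\wedge\theta_1\wedge\theta_2$ be a smooth closed form, with $\xi$ of type $(0,1)$. Suppose $H\ge0$ is integrable and*
$$i\bar\xi\wedge\xi\le H\,(dd^c\psi)_{\rm ac}\quad\text{a.e.},$$
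*where "ac" denotes the absolutely continuous part. Then there is a smooth $(2,0)$-form $h$ with $\bar\partial h=\beta$ and $\|h\|^2_{L^2(D)}\le C\int_DH$.*

**Proposition 5.2.** *For each smooth closed $(2,1)$-form $\beta$ on $B_s$, $s\le1$, there is a smooth $(2,0)$-form $h$ on $B_{r_2s}$ with*
$$\bar\partial h=\beta,\qquad \|h\|_{L^2(B_{r_2s})}\le C\|\beta\|_{L^{4/3}(B_s)}.$$

*Proof.* By dilation and linearity, assume $s=1$ and $\|\beta\|_{L^{4/3}}=1$. Take an $L^2$ primitive of $\beta$, extend it by zero, and apply Lemma 2.2(a). This gives a self-dual $S$, smooth on $B_1$, with $dS=\beta$ there and $\|S\|_{L^2}\le C$. Write
$$S=h_0+a\omega+h',$$
with $h_0$ of type $(2,0)$ and $h'$ of type $(0,2)$.

The $(1,2)$-part of $dS=\beta$ is $\bar\partial(a\eta)+\partial(a\omega^{0,2}+h')=0$. Applying $\partial$ gives $L^ta=0$. The $(2,1)$-part gives
$$\beta':=\beta-\bar\partial h_0=(da\wedge\omega)^{2,1}.$$
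So $\beta'$ is closed and $|\beta'|\le C|\nabla a|$.

Let $\phi$ be as in Proposition 4.2, and put $\delta=\alpha/2$. By (2.4), the integral $\int_{B_{r_1}}|x-y|^{-2-2\delta}|\nabla a(x)|^2dx$ is bounded uniformly in $y$. By (2.6) and Minkowski's inequality,
$$\int_{B_{r_1}}(1-\phi)^{1+\delta}|\nabla a|^2\le C.$$
The function $\psi=(1-\phi)^{-\delta}$ is psh, takes values in $[0,1]$, and satisfies $dd^c\psi\ge\delta(1-\phi)^{-1-\delta}\eta$. Apply Lemma 5.1 on the domain of Proposition 4.4, with $H=C(1-\phi)^{1+\delta}|\nabla a|^2$. This solves $\bar\partial h_1=\beta'$ with $\|h_1\|_{L^2}\le C$. Put $h=h_0+h_1$. ∎

For the rest of this section, assume $(A,\Omega)\in\mathcal V(k,\Lambda)$.

**Proposition 5.3.** *Let $\gamma$ be a smooth, real, closed, anti-self-dual form on $B_s$. Then $\gamma=dd^cw$ on $B_{r_2s/2}$ for a real function $w$ with*
$$\sup|w|\le C_s\|\gamma\|_{L^2(B_s)}.$$

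*Proof.* Write $\gamma=db$, with $b$ real and smooth and $\|b\|_{L^4}\le C\|\gamma\|_{L^2}$. The $(2,1)$-form $\beta=b\wedge\Omega$ is closed, because $\gamma$ has type $(1,1)$. Also $\|\beta\|_{L^{4/3}}\le C\|\gamma\|_{L^2}$.

Let $h$ be given by Proposition 5.2, and put $f=h/\Omega$. Then $\bar\partial f=b^{0,1}$, so
$$\gamma=\partial\bar\partial(f-\bar f)=dd^cw,\qquad w=\operatorname{Im}f.$$
Since $\gamma\wedge\omega=0$, we have $Lw=0$. Finally $\|w\Omega\|_{L^2}\le\|h\|_{L^2}$, and Lemma 2.1 applies. ∎

**Proposition 5.4.** *Let $Z$ be an effective divisor in $B_s$ with $\int_Z\omega\le M$. Then there is a holomorphic function $f$ on $B_{r_2s/4}$ with divisor $Z$ such that*
$$|f|\le C,\qquad \int\big|\log|f|\big|\le C,\qquad \log|f(x)|\ge-C-C\operatorname{dist}(x,Z)^{-2},\tag{5.1}$$
*where $C$ depends only on $k,\Lambda,s,M$.*

*Proof.* Let $u$ be minus the Green potential in $B_s$ of the measure $2\pi[Z]\wedge\omega$. Then $u\le0$, $u\ge-C\operatorname{dist}(\cdot,Z)^{-2}$, and $\|u\|_{W^{1,1}}\le C$. Put
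$$\gamma=2\pi[Z]-dd^cu.$$
If $f_0$ is a local equation of $Z$, then $L(\log|f_0|-u)=0$. So $\log|f_0|-u$ is smooth, and $\gamma=dd^c(\log|f_0|-u)$ is smooth, closed and anti-self-dual.

Lemma 2.2(c) bounds $\gamma$ in $L^2(B_{s/2})$. Proposition 5.3 then gives a bounded $w$ on $B_{r_2s/4}$ with $dd^c(u+w)=2\pi[Z]$. Locally, $u+w=\log|f|$ for a holomorphic $f$ that is unique up to a constant of modulus one. The ball is simply connected, so $f$ exists globally, and (5.1) follows. ∎

## 6. Construction of the coordinates

Let $(A_j,\Omega_j)$ be any sequence in $\mathcal V(k,\Lambda)$, with complex structures $J_j$. We will show that a subsequence has charts on a fixed ball.

We pass to subsequences without changing notation. Bounded sequences of $J_j$-holomorphic functions are locally equicontinuous, by §2. So are sequences of $J_j$-holomorphic maps from a disc or a ball into $B_1$, by (2.2).

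**Lemma 6.1.** *There are $s>0$ and $J_j$-holomorphic maps $\Phi_j$ into $\mathbb C^2$, defined near $\overline{B_s}$, with $\Phi_j(0)=0$. They converge uniformly on $\overline{B_s}$ to a map $\Phi$ whose only zero is $0$.*

*Proof.* Apply Lemma 4.3 at $x=0$, obtaining discs $v_j$ and radii $\varrho_j$. By (4.6), $v_j(\partial\mathbb D_{\varrho_j})$ misses $B_{r_2}$. So $(v_j)_*[\mathbb D_{\varrho_j}]$ is an effective divisor in $B_{r_2}$ passing through $0$. Its area is bounded, by (2.2).

Proposition 5.4 gives defining functions $f_j$ on a fixed ball $B'$. They converge locally uniformly to a function $f$. By (5.1) and Fatou's lemma, $f\ne0$ almost everywhere.

Choose $y$ with $f(y)\ne0$, so close to $0$ that the discs $v_j'$ of Proposition 3.1 through $0$ and $y$ lie in a compact subset of $B'$. They converge to a map $v'$. The function $f\circ v'=\lim f_j\circ v_j'$ is holomorphic on $\mathbb D$, and it is nonzero at $\tau$. Choose $\varrho<1$ such that it has no zero on $\partial\mathbb D_\varrho$.

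Then $0\notin v'(\partial\mathbb D_\varrho)$. So for large $j$, $(v_j')_*[\mathbb D_\varrho]$ is a divisor of bounded area through $0$ in a fixed ball. Its defining functions $f_j'$ converge on a smaller fixed ball to a function $f'$. By the last bound in (5.1), the zeros of $f'$ lie in $v'(\overline{\mathbb D}_\varrho)$.

Since $f\circ v'$ has finitely many zeros in $\overline{\mathbb D}_\varrho$, the map $\Phi=(f,f')$ has finitely many zeros. Put $\Phi_j=(f_j,f_j')$ and take $s$ small. ∎

Choose a ball $\mathbb B$ centered at $0$ whose closure misses $\Phi(\partial B_s)$, and put
$$X_j=B_s\cap\Phi_j^{-1}(\mathbb B),\qquad X=B_s\cap\Phi^{-1}(\mathbb B).$$
For large $j$, the map $\Phi_j:X_j\to\mathbb B$ is proper. Its fibers are finite, since there are no compact curves. It is thus a branched covering of degree $d=\deg(\Phi,B_s,0)\ge1$, and $X_j$ is Stein. The same holds if $\mathbb B$ is shrunk, which we will do finitely many times.

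The set $X$ is connected. To see this, let $x\in X$ and choose a concentric ball $\mathbb B'\Subset\mathbb B$ containing $\Phi(x)$. For large $j$, the component of $B_s\cap\Phi_j^{-1}(\mathbb B')$ through $x$ lies in $X$ and maps onto $\mathbb B'$. So it contains a zero of $\Phi_j$, and these zeros tend to $0$.

Next we control the branching. Write $\Phi_j^*(dw_1\wedge dw_2)=h_j\Omega_j$. Then
$$\int_{X_j}|h_j|^2\,\Omega_j\wedge\bar\Omega_j=4d\operatorname{vol}\mathbb B.$$
By Lemma 2.1, after shrinking $\mathbb B$ we have $|h_j|\le C$ on $X_j$. So the functions
$$\Delta_j(w)=\prod_{\Phi_j(x)=w}h_j(x),$$
with points counted with multiplicity, are holomorphic and uniformly bounded on $\mathbb B$. Since $t^2\log t$ is bounded below,
$$4\int_{\mathbb B}\log|\Delta_j|=\int_{X_j}|h_j|^2\log|h_j|\ \Omega_j\wedge\bar\Omega_j\ge-C.$$
Hence $\Delta_j\to\Delta\not\equiv0$. Dividing by a fixed constant, we may assume $|\Delta_j|\le1$. Put
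$$\Gamma=\{\Delta=0\},\qquad X^*=X\setminus\Phi^{-1}(\Gamma),\qquad t_j=\Delta_j\circ\Phi_j.$$

**Lemma 6.2.**

(a) *The map $\Phi:X^*\to\mathbb B\setminus\Gamma$ is a $d$-sheeted covering. Give $X^*$ the induced complex structure. Over any relatively compact open subset of $\mathbb B\setminus\Gamma$, for large $j$ there are holomorphic maps $\iota_j$ from $X_j$ to $X^*$ with $\Phi\circ\iota_j=\Phi_j$ and $|\iota_j(x)-x|\to0$ uniformly.*

(b) *The functions $\log|t_j|$ are bounded in $L^1_{\rm loc}(X)$, and $X^*$ is dense in $X$.*

(c) *If $x,y\in X^*$ and $B_{2C_0|x-y|}(x)\subset X$, then $x$ and $y$ are joined by a path in $X^*\cap B_{2C_0|x-y|}(x)$.*

*Proof.* (a) Over a ball $N\Subset\mathbb B\setminus\Gamma$, the map $\Phi_j$ is unbranched for large $j$. Its $d$ inverse branches $\psi_{j,i}$ converge to continuous maps $\psi_i$ with $\Phi\circ\psi_i=\mathrm{id}$. Each $\psi_i$ is injective, hence open.

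By degree theory, each point of $\psi_i(N)$ lies in $\psi_{j,i}(N)$ for large $j$. So the sets $\psi_i(N)$ are disjoint. They also cover $X\cap\Phi^{-1}(N)$. Indeed, a point $x$ of that set equals $\psi_{j,i}(\Phi_j(x))$ for some $i$ and infinitely many $j$, and we can pass to the limit.

Finally, let $\iota_j(x)$ be the point of the fiber $\Phi^{-1}(\Phi_j(x))$ nearest to $x$. Locally $\iota_j=\psi_i\circ\Phi_j$, so it has the stated properties.

(b) The functions $-\log|t_j|$ are nonnegative supersolutions, and they stay bounded at any point of $X^*$. Apply the weak Harnack inequality along chains of balls in the connected set $X$. By Fatou's lemma, $\Delta\circ\Phi\ne0$ almost everywhere.

(c) Let $v$ be a limit of the discs of Proposition 3.1 through $x$ and $y$. The function $\Delta\circ\Phi\circ v$ is holomorphic, and it is nonzero at $0$ and $\tau$. Join these two points in $\mathbb D$ by a path avoiding its zeros. ∎

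By the theorem of Grauert and Remmert [GR], the covering in Lemma 6.2(a) extends to a finite holomorphic map $q:V\to\mathbb B$. Here $V$ is a normal complex surface containing $X^*=q^{-1}(\mathbb B\setminus\Gamma)$ as a dense open set.

**Lemma 6.3.** *The identity of $X^*$ extends to a continuous proper surjection $\pi:X\to V$ with $q\circ\pi=\Phi$. The point $o=\pi(0)$ is a smooth point of $V$, and $q^{-1}(0)=\{o\}$.*

*Proof.* Suppose $x_n,y_n\in X^*$ tend to $x\in X$. The paths from $x_n$ to $y_n$ given by Lemma 6.2(c) shrink to $x$. Viewed in $V$, they eventually lie in any given neighborhood of the finite set $q^{-1}(\Phi(x))$. Each path is connected, so $x_n$ and $y_n$ cannot tend to different points of that set. This proves that the continuous extension $\pi$ exists.

It is proper because $\Phi$ is, and it is surjective because its image is closed and dense. Since $\Phi^{-1}(0)=\{0\}$, we have $q^{-1}(0)=\{o\}$ and $\pi^{-1}(o)=\{0\}$.

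Choose conical neighborhoods $V_2\subset V_1$ of $o$, smooth away from $o$, and a ball $B_\epsilon\subset X$, such that
$$\pi^{-1}(V_2)\subset B_\epsilon,\qquad \pi(B_\epsilon)\subset V_1.$$
Any loop in $V_2\setminus\{o\}$ can be moved off the curve $q^{-1}(\Gamma)$. It is then a loop in $B_\epsilon\setminus\{0\}$, where it contracts. Applying $\pi$ contracts it in $V_1\setminus\{o\}$.

The inclusion of $V_2\setminus\{o\}$ in $V_1\setminus\{o\}$ is a homotopy equivalence, so the link of $o$ is simply connected. By Mumford's theorem [Mu], a point of a normal surface with simply connected link is smooth. ∎

Shrink $\mathbb B$ so that $V$ carries a bounded holomorphic coordinate system $G:V\to\mathbb C^2$ with $G(o)=0$. We transfer $G$ to the approximating structures.

**Lemma 6.4.** *Let $u$ be a bounded holomorphic function on $V$. On a fixed ball about $0$, the function $u\circ\pi$ is a uniform limit of $J_j$-holomorphic functions.*

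*Proof.* Fix a concentric ball $\mathbb B'\Subset\mathbb B$, and put $X_j'=B_s\cap\Phi_j^{-1}(\mathbb B')$. For large $j$ these sets are Stein, lie in a fixed compact subset of $X$, and contain a fixed ball about $0$.

For small $\epsilon>0$, put
$$\ell_j=\frac{\log|t_j|}{\log(1/\epsilon)}\le0.$$
Let $\chi$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $j$ large in terms of $\epsilon$, Lemma 6.2(a) shows that
$$\tilde u_j=\chi(\ell_j)\,u\circ\iota_j$$
is a well defined smooth function on $X_j'$.

The function $\psi=\max(\ell_j+2,0)^2$ is psh and takes values in $[0,4]$. Where $\ell_j>-2$, it satisfies $dd^c\psi=2\,d\ell_j\wedge d^c\ell_j$. So Lemma 5.1 applies to $\beta=\bar\partial\tilde u_j\wedge\Omega_j$, with $H=C|\Omega_j|^2\,1_{\{|t_j|<\epsilon\}}$. If $h$ is the solution, then $u_j=\tilde u_j-h/\Omega_j$ is holomorphic, and
$$\int_{X_j'}|u_j-\tilde u_j|^2|\Omega_j|^2\le C\int_{X_j'\cap\{|t_j|<\epsilon\}}|\Omega_j|^2.\tag{6.1}$$

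By Lemma 6.2(b), the set on the right has measure at most $C/\log(1/\epsilon)$. By Lemma 2.2(b), the forms $\Omega_j$ are bounded in $L^q_{\rm loc}$ for some $q>2$. So the right side of (6.1) tends to zero with $\epsilon$, uniformly in $j$. Let $\epsilon=\epsilon_j$ tend to zero slowly enough.

By Lemma 2.1, the functions $u_j$ are bounded on a fixed ball about $0$. So they converge uniformly on a smaller ball. On $X^*$, the functions $\tilde u_j$ converge locally uniformly to $u\circ\pi$. If the two limits differed at a point of $X^*$, then $|u_j-\tilde u_j|$ would be bounded below on a fixed ball. This contradicts (6.1) and (1.5). Since $X^*$ is dense, the lemma follows. ∎

We can now state and prove the main result.

**Theorem 6.5.** *Let $k<1$ and $\Lambda<\infty$. There are $r>0$ and $C$, depending only on $k$ and $\Lambda$, and $\alpha>0$ and $p>2$, depending only on $k$, with the following property. For every $(A,\Omega)\in\mathcal V(k,\Lambda)$ there is a smooth embedding $F:B_r\to\mathbb C^2$, with $F(0)=0$, whose components solve (1.1). It satisfies (1.7), (1.8) and $\|DF\|_{L^p(B_r)}\le C$.*

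*Proof.* Continue with the sequence above. Lemma 6.4 gives $J_j$-holomorphic maps $G_j$ converging to $G\circ\pi$ uniformly on some $\overline{B_{s'}}$. The limit vanishes only at $0$. Choose a ball $\mathbb B''$ about $0$ whose closure misses $G\pi(\partial B_{s'})$.

As before, for large $j$ the map $G_j:B_{s'}\cap G_j^{-1}(\mathbb B'')\to\mathbb B''$ is a branched covering of positive degree $\deg(G\circ\pi,B_{s'},0)$. A point of $G(X^*)$ close to $0$ has exactly one preimage under $G\circ\pi$, and near that preimage $G\circ\pi$ is a homeomorphism. So the degree is one, and $G_j$ is biholomorphic onto $\mathbb B''$.

Since $G_j(0)\to0$, we can translate, restrict and dilate. This gives biholomorphic maps onto $\mathbb B_1$ that send $0$ to $0$ and whose domains contain a fixed ball.

The sequence was arbitrary. Arguing by contradiction, we obtain $r'=r'(k,\Lambda)>0$ such that every pair in $\mathcal V(k,\Lambda)$ has a biholomorphic map
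$$G:U\to\mathbb B_1,\qquad B_{r'}\subset U\subset B_1,\qquad G(0)=0.$$
The estimates for $L$ bound $G$ in $C^\alpha\cap W^{1,p}$ on $B_{r'/2}$. Applying (2.2) on affine discs bounds $G^{-1}$ in $C^\alpha(\mathbb B_{3/4})$. This gives (1.8) for $G$ on a smaller ball of definite radius.

It remains to arrange (1.7). Write $(G^{-1})^*\Omega=e(w)\,dw_1\wedge dw_2$, where $e$ is holomorphic and has no zeros. The set $G^{-1}(\mathbb B_{1/2})$ contains a ball of definite radius. So (1.5) gives
$$\|e\|_{L^2(\mathbb B_1)}\le C,\qquad \|e\|_{L^2(\mathbb B_{1/2})}\ge c.$$
Harnack's inequality for $\log|e|$ then gives $C^{-1}\le|e|\le C$ on $\mathbb B_{3/4}$. The map
$$\Xi(w)=\Big(\int_0^{w_1}e(\zeta,w_2)\,d\zeta,\ w_2\Big)$$
has Jacobian $e$, and is uniformly bi-Lipschitz on a ball of definite radius. Put $F=\Xi\circ G$ and decrease the radius once more. ∎

**Remark.** The theorem gives compactness without any convergence of the matrices $A_j$. If the forms $\Omega_j$ converge weakly, their limit on $B_r$ is $dF_1\wedge dF_2$ for a homeomorphism $F$ satisfying (1.8). Indeed, a subsequence of the charts converges uniformly and weakly in $W^{1,p}$, and $dF_1\wedge dF_2=d(F_1\,dF_2)$.

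## 7. Measurable structures

Let $A$ be a measurable matrix function on an open set $\mathcal O\subset\mathbb C^2$. Call $A$ *admissible* if each point is the center of a ball with the following property. After the ball is rescaled to $B_1$, the matrix $A$ is the almost everywhere limit of matrices $A_j$, where $(A_j,\Omega_j)\in\mathcal V(k,\Lambda)$ for some fixed $k<1$ and $\Lambda$.

The integrable Hölder continuous structures of [HT1] that satisfy (1.2) are admissible, as one sees by mollifying their $C^1$ charts. So is $\operatorname{diag}(\mu_1(z_1),\mu_2(z_2))$, for arbitrary measurable $\mu_i$ with $\|\mu_i\|_\infty<1$, by the planar theory. Thus admissible matrices can be discontinuous everywhere and can have norm arbitrarily close to one.

**Theorem 7.1.** *Let $A$ be admissible on $\mathcal O$. Near each point there is a homeomorphism $F$ onto an open subset of $\mathbb C^2$ that satisfies (1.8), lies in $W^{1,p}$ for some $p>2$, and has components solving (1.1).*

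*A function $f$ on an open subset of its domain is a $W^{1,2}_{\rm loc}$ solution of (1.1) if and only if $f=\varphi\circ F$ with $\varphi$ holomorphic. These charts therefore make $\mathcal O$ a complex manifold, whose holomorphic functions are the $W^{1,2}_{\rm loc}$ solutions of (1.1).*

*Proof.* Let $F_j$ be the charts of Theorem 6.5 for the approximating pairs. A subsequence converges uniformly, and weakly in $W^{1,p}$, to a map $F$ satisfying (1.8). It is open by invariance of domain, and $F_j^{-1}\to F^{-1}$ locally uniformly. Since $A_j\to A$ boundedly almost everywhere, (1.1) passes to the limit. By the chain rule, each $\varphi\circ F$ is also a solution.

Conversely, let $f\in W^{1,2}(B)$ solve (1.1) on a ball $B$ centered at $x_0$. Then $d^cf=-i\,df$. So $Lf=0$, where $L$ is the divergence form operator (2.3) associated with $A$.

Let $f_j$ solve $L_jf_j=0$ with $f_j-f\in W^{1,2}_0(B)$. The coefficients converge boundedly almost everywhere, so $f_j\to f$ in $W^{1,2}(B)$. The convergence is also locally uniform, by the Hölder estimate. In particular $\bar\partial_jf_j\to0$ in $L^2$.

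The forms $\gamma_j=dd^c_jf_j=2i\,d\bar\partial_jf_j$ are smooth, closed and anti-self-dual. By Lemma 2.2(c), they tend to zero in $L^2_{\rm loc}$. Apply Proposition 5.3 to their real and imaginary parts, after rescaling about $x_0$. This gives functions $w_j\to0$, uniformly near $x_0$, such that $f_j-w_j$ is $J_j$-pluriharmonic.

It follows that $f\circ F^{-1}$ is pluriharmonic near $F(x_0)$. Write it as $\varphi+\bar\psi$, with $\varphi$ and $\psi$ holomorphic. Then $u=\psi\circ F$ and $\bar u$ both solve (1.1). So $|u_{\bar z}|\le k|u_z|\le k^2|u_{\bar z}|$, and $u$ is constant. Hence $f\circ F^{-1}$ is holomorphic. ∎

For the global theorem we need one more result. Let $g_n:\mathbb B_1\to\mathbb B_1$ be injective holomorphic maps with
$$c|w|\le|g_n(w)|\le c'|w|,\qquad 0<c<c'<1.\tag{7.1}$$
Then the direct limit of $\mathbb B_1\xrightarrow{g_1}\mathbb B_1\xrightarrow{g_2}\cdots$ is biholomorphic to $\mathbb C^2$. Fornæss and Stensønes [FS] identify it with the basin of a uniformly attracting sequence of automorphisms. Bera and Verma [BV], proving Bedford's conjecture, show that such a basin is biholomorphic to $\mathbb C^2$.

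**Theorem 7.2.** *Fix $k<1$ and $\Lambda$, and let $A$ be measurable on $\mathbb C^2$. Suppose that on every ball, $A$ is an almost everywhere limit of smooth matrices that satisfy (1.2) and have volume forms satisfying (1.6). Then (1.1) has a solution $F\in W^{1,2}_{\rm loc}$ that is a homeomorphism of $\mathbb C^2$ onto $\mathbb C^2$.*

*Proof.* The hypothesis is invariant under dilations. So for every $R$ there is a chart $F_R$ on $B_{rR}$, with $F_R(0)=0$, such that $F_R(R\,\cdot)$ satisfies (1.8) with constants independent of $R$. After multiplying by a fixed constant, we may assume that its image contains $\mathbb B_1$.

Put $F_n=F_{\lambda^n}$ and $X_n=F_n^{-1}(\mathbb B_1)$. By (1.8), if $\lambda$ is large there is $c>0$, independent of $n$, with
$$\mathbb B_c\subset F_{n+1}(X_n)\subset\mathbb B_{1/2},$$
and the sets $X_n$ exhaust $\mathbb C^2$. The maps $g_n=F_{n+1}\circ F_n^{-1}$ are holomorphic by Theorem 7.1. The Schwarz lemma, applied to $g_n$ and to $g_n^{-1}$ on $\mathbb B_c$, gives (7.1) with $c'=1/2$.

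The complex manifold of Theorem 7.1 is the direct limit of these maps, so it is biholomorphic to $\mathbb C^2$. Take $F$ to be a biholomorphism. ∎

## A. A closed volume form without coordinates

Conditions (1.4) and (1.6) make sense for measurable $A$ and $\Omega$, with $d\Omega=0$ understood in the sense of distributions. They cannot replace admissibility in Theorem 7.1.

**Proposition A.1.** *For each $k\in(1/3,1)$ there is a measurable $A$ on $\mathbb C^2$ that satisfies (1.2) and has a closed form $\Omega$ satisfying (1.4) and (1.6), such that no map whose components are $W^{1,2}$ solutions of (1.1) is injective near $0$.*

*Proof.* We use a winding map branched over a totally real plane. Put
$$\Phi(z_1,z_2)=\big(z_1,\ \kappa(z_2)+\epsilon\bar z_1\big),\qquad \kappa(\zeta)=\zeta^2/|\zeta|,\qquad \epsilon>0.$$
Here $|\kappa_\zeta|=3/2$ and $|\kappa_{\bar\zeta}|=1/2$. The components of $\Phi$ solve (1.1) with
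$$A=\begin{pmatrix}0&\epsilon/\kappa_\zeta\\0&\kappa_{\bar\zeta}/\kappa_\zeta\end{pmatrix},\qquad \|A\|=\tfrac13\sqrt{1+4\epsilon^2}.$$
This norm is at most $k$ for small $\epsilon$. The map $\Phi$ is Lipschitz, so $\Omega=d\Phi_1\wedge d\Phi_2$ is closed, and it satisfies (1.6).

Off $\{z_2=0\}$, the map $\Phi$ is a smooth double covering of the complement of the totally real plane $P=\{w_2=\epsilon\bar w_1\}$. Its deck transformation is $z_2\mapsto-z_2$.

Let $f$ be a $W^{1,2}$ solution on a polydisc about $0$. It is continuous, because $Lf=0$. The function
$$\big(f(z_1,z_2)-f(z_1,-z_2)\big)^2$$
has the form $\varphi\circ\Phi$, where $\varphi$ is continuous, holomorphic off $P$, and zero on $P$. By Radó's theorem, $\varphi$ is holomorphic. It vanishes on a totally real plane, so it vanishes identically. Thus every solution is even in $z_2$. ∎
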